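\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\wU}{\widetilde{\mathcal{U}}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\wt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal Rate of Convergence towards Hartree--Fock Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the evolution of $N$ fermions in the mean-field regime with $\hbar = N^{-1/3}$ and a regular interaction. For semiclassical Slater determinants, Benedikter, Porta, and Schlein bounded the trace norm distance between the one-particle marginal density (of trace $N$) and the Hartree--Fock solution by $CN^{1/6}$, and they conjectured that it is of order one. We prove this conjecture under their assumptions. We also show that, in general, no projection of rank $N$ gives a smaller order. The bound of order one extends to sufficiently regular mixed states, in the grand canonical and in the canonical ensemble, and it is uniform down to zero temperature. After normalization, the rate of convergence is $N^{-1}$. The extension to the canonical ensemble adapts a parity argument that J.~O.~Lee introduced for Boson stars.
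\end{abstract}

\maketitle

\section{Introduction}

A system of $N$ fermions in $\bR^3$ in the mean-field regime is described by the Hamiltonian
\begin{equation} \label{H_N}
H_N = \sum_{j=1}^N -\hbar^2 \Delta_j + \frac{1}{N} \sum_{i<j}^N V(x_i - x_j), \qquad \hbar = N^{-1/3},
\end{equation}
acting on the antisymmetric functions in $L^2(\bR^{3N})$. This choice of $\hbar$ makes both terms of order $N$ when the particles occupy a volume of order one. We assume that $V(x) = \int dp \, \widehat V(p) e^{ip \cdot x}$ is real and even, and that
\begin{equation} \label{V2}
\int dp \, (1+|p|)^2 |\widehat V(p)| < \infty.
\end{equation}

Let $\omega$ be an orthogonal projection of rank $N$ on $L^2(\bR^3)$, let $\psi_N$ be the Slater determinant formed from an orthonormal basis of its range, and let $\psi_{N,t} = e^{-itH_N/\hbar} \psi_N$. The $k$-particle marginal density is
\begin{equation}
\gamma^{(k)}_{N,t} := \frac{N!}{(N-k)!} \Tr_{k+1, \dots, N} |\psi_{N,t} \rangle \langle \psi_{N,t}|,
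\end{equation}
so that $\Tr \gamma^{(1)}_{N,t} = N$. One expects $\gamma^{(1)}_{N,t}$ to stay close to the solution of the Hartree--Fock equation
\begin{equation} \label{HF}
i\hbar \partial_t \omega^{\HF}_t = \big[ -\hbar^2 \Delta + V * \rho^{\HF}_t - X_t, \, \omega^{\HF}_t \big], \qquad \omega^{\HF}_0 = \omega.
\end{equation}
Here $\rho^{\HF}_t(x) = N^{-1} \omega^{\HF}_t(x;x)$, and the exchange operator $X_t$ has the kernel $N^{-1} V(x-y) \omega^{\HF}_t(x;y)$. The corresponding approximation of $\gamma^{(k)}_{N,t}$ is the operator $\omega^{\HF,(k)}_t$ with kernel $\det ( \omega^{\HF}_t(x_i; y_j) )_{i,j \leq k}$.

The first results in this regime, due to Narnhofer and Sewell \cite{NS} and Spohn \cite{S}, give convergence to the Vlasov equation. Elgart, Erd\H{o}s, Schlein, and Yau \cite{EESY} compared the dynamics with the Hartree equation in a weak topology, for analytic $V$ and short times. Estimates in trace norm for all times were obtained by Benedikter, Porta, and Schlein \cite{BPS} under the semiclassical condition
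\begin{equation} \label{sc1}
\sup_{p \in \bR^3} \frac{\Tr |[e^{ip \cdot x}, \omega]|}{1+|p|} + \sum_{j=1}^3 \Tr |[\hbar \partial_j, \omega]| \leq \kappa N \hbar.
\end{equation}
(See Fournais and Mikkelsen \cite{FM} for the validity of this condition for trapped ideal gases.) They proved that
\begin{equation} \label{BPS bound}
\Tr \big| \gamma^{(1)}_{N,t} - \omega^{\HF}_t \big| \leq C(t) N^{1/6}, \qquad \Tr \big| \gamma^{(k)}_{N,t} - \omega^{\HF,(k)}_t \big| \leq C(k,t) N^{k-1/2}.
\end{equation}
They also showed that $\gamma^{(1)}_{N,t} - \omega^{\HF}_t$ is of order one in Hilbert--Schmidt norm and when tested against semiclassical observables. In the remarks following their Theorem 2.1, they conjectured that the trace norm is of order one as well.

The analysis has since been extended to relativistic dispersion \cite{BPS2}, to magnetic fields \cite{BBMN}, and conditionally to the Coulomb potential \cite{PRSS}. Another derivation was given by Petrat and Pickl \cite{PP}. To our knowledge, the exponent $1/6$ has not been improved. For mixed quasi-free states, Benedikter, Jak\v{s}i\'c, Porta, Saffirio, and Schlein \cite{BJPSS} bounded the trace norm distance by $C(t) N^{1/2}$. Chong, Lafleche, and Saffirio \cite{ChLS} extended this bound to a class of singular potentials.

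For bosons with $\hbar = 1$, the optimal rate is known. The relative error $N^{-1/2}$ of Rodnianski and Schlein \cite{RS} was improved to $N^{-1}$ by Erd\H{o}s and Schlein \cite{ES} for bounded potentials, by Chen, Lee, and Schlein \cite{CLS} for Coulomb type potentials, and by Lee \cite{L} for Boson stars.

In this paper, we obtain the optimal rate for fermions. Our first result proves the conjecture of \cite{BPS}.

\begin{thm} \label{thm pure}
Assume \eqref{V2}, and let $\omega$ be an orthogonal projection of rank $N$ satisfying \eqref{sc1}. For every $T > 0$ there exists a constant $C$, depending only on $V$, $\kappa$, and $T$, such that
\begin{equation} \label{main bound}
\Tr \big| \gamma^{(1)}_{N,t} - \omega^{\HF}_t \big| \leq C
\end{equation}
for all $0 \leq t \leq T$. Moreover, for $k \leq N$ and with a constant depending also on $k$,
\begin{equation} \label{k bound}
\Tr \big| \gamma^{(k)}_{N,t} - \omega^{\HF,(k)}_t \big| \leq C_k N^{k-1}.
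\end{equation}
\end{thm}

For more general initial states we use the fermionic Fock space $\F$ over $L^2(\bR^3)$. The Hamiltonian $\h_N$ on $\F$ acts on the $m$-particle sector as in \eqref{H_N}, with the sums running up to $m$ and with $1/N$ and $\hbar$ unchanged. We write $d\Gamma(A) = \sum_j A_j$ for the second quantization of $A$. For an initial density matrix $\Xi$ on $\F$, the one-particle marginal density is defined by
\begin{equation}
\Tr A \gamma^{(1)}_{N,t} = \Tr \big( d\Gamma(A) \, e^{-it\h_N/\hbar} \, \Xi \, e^{it\h_N/\hbar} \big).
\end{equation}

\begin{rem} \label{extra particles}
The first bound in \eqref{BPS bound} is proved in \cite{BPS} also when a few particles are added outside the Fermi sea, that is, for unit vectors $\psi \in \F$ with $d\Gamma(\omega) \psi = N \psi$ and $\| d\Gamma(1-\omega) \psi \| \leq \kappa$. The bound \eqref{main bound} holds for these states too. The proof is at the end of Section \ref{sec:init}.
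\end{rem}

We next turn to mixed states. Let $\omega = \sum_i \lambda_i |f_i \rangle \langle f_i|$ with orthonormal $f_i$, $0 \leq \lambda_i \leq 1$, and $\sum_i \lambda_i = N$. Let $n_i \in \{0,1\}$ be independent random variables with means $\lambda_i$, and let $\Phi_n$ be the Slater determinant of the orbitals $f_i$ with $n_i = 1$. We define the grand canonical state and the canonical state associated with $\omega$ by
\begin{equation} \label{ensembles}
\Xi^{gc} := \bE \, |\Phi_n \rangle \langle \Phi_n|, \qquad \Xi^{c} := \bE_N \, |\Phi_n \rangle \langle \Phi_n|,
\end{equation}
where $\bE_N$ is the expectation conditioned on $\sum_i n_i = N$. The state $\Xi^{gc}$ is the gauge invariant quasi-free state with one-particle density $\omega$. The state $\Xi^c$ has exactly $N$ particles and is in general not quasi-free. If $\omega$ is a projection, both are equal to $|\psi_N \rangle \langle \psi_N|$. We set
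\begin{equation}
\sigma := \Tr \omega(1-\omega) \in [0, N].
\end{equation}

\begin{thm} \label{thm mixed}
Assume \eqref{V2}, and let $0 \leq \omega \leq 1$ with $\Tr \omega = N$ satisfy \eqref{sc1}. Let the initial state be $\Xi^{gc}$ or $\Xi^c$. For every $T > 0$ there exists a constant $C$, depending only on $V$, $\kappa$, and $T$, such that the following holds for $0 \leq t \leq T$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}
\Tr \big| \gamma^{(1)}_{N,t} - \omega^{\HF}_t \big| \leq C \Big( 1 + \frac{\sigma}{N\hbar} \Big).
\end{equation}
\item[(b)] Suppose in addition that $\int dp \, (1+|p|)^3 |\widehat V(p)| < \infty$ and that
\begin{equation} \label{sc2}
\sigma \, \Tr \big| [z, [z', \omega]] \big| \leq \kappa (N\hbar)^2
\end{equation}
whenever $z$ and $z'$ are components of $x$ or of $-i\hbar\nabla$. Then
\begin{equation}
\Tr \big| \gamma^{(1)}_{N,t} - \omega^{\HF}_t \big| \leq C.
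\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The bound in (a) never exceeds $CN^{1/3}$. Conditions \eqref{sc1} and \eqref{sc2} hold when $\omega$ is the anti-Wick quantization of a fixed function in $W^{2,1}(\bR^6)$.

For an example with varying temperature, let $\omega = f(-\hbar^2\Delta + |x|^2)$, where $f(E) = (1 + e^{(E-\mu)/\vartheta})^{-1}$, $0 < \vartheta \leq 1$, and $\mu$ is fixed by $\Tr \omega = N$. Then $\mu \leq C$, and \eqref{ensembles} are the two Gibbs states of the trapped ideal gas. The ladder operators shift the energy by $2\hbar$, and the level $E$ has multiplicity at most $C(E/\hbar)^2$. Summing first and second differences of $f$ over the levels gives \eqref{sc1} and $\Tr |[z,[z',\omega]]| \leq CN\hbar^2/\vartheta$. Similarly, $\sigma \leq CN(\vartheta + \hbar)$. Using (a) for $\vartheta \leq \hbar$ and (b) for $\vartheta \geq \hbar$, we obtain, for $V$ as in (b), a bound of order one uniformly in $\vartheta$.
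\end{rem}

Our last result shows that \eqref{main bound} is optimal, and that no other equation for rank $N$ projections can do better than \eqref{HF}.

\begin{thm} \label{thm lower}
In the setting of Theorem \ref{thm pure}, let $\rho_0(x) = N^{-1} \omega(x;x)$. Suppose that the operator norm of $\hbar \partial_j \omega$ is at most $\kappa$ for $j = 1,2,3$, and that
\begin{equation} \label{nondegenerate}
\Big| \iint dx dy \, \Delta V(x-y) \rho_0(x) \rho_0(y) \Big| \geq \kappa^{-1}.
\end{equation}
Then there exist $c, t_0, N_0 > 0$, depending only on $V$ and $\kappa$, such that
\begin{equation}
\Tr \big| \gamma^{(1)}_{N,t} - P \big| \geq c t^2
\end{equation}
for all $0 \leq t \leq t_0$, all $N \geq N_0$, and every orthogonal projection $P$ of rank $N$.
\end{thm}

\begin{rem}
These assumptions hold, for example, for a Gaussian $V$ and filled shells of the harmonic oscillator. In particular, the exchange term does not improve the order of the approximation in trace norm. (See Lemma \ref{exchange}.)
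\end{rem}

The proof is based on the moments of the fluctuations $\phi(A) = d\Gamma(A) - \Tr A\omega$, taken in the frame that moves with the mean-field dynamics. Let $m_k$ be the supremum of the $k$-th moments over observables of norm one. Then $m_1$ is the trace norm we wish to bound, and the natural size of $m_k$ is $N^{k/2}$. The equations of motion couple $m_k$ to $m_{k+1}$ with the coefficient $(N\hbar)^{-1}$. The second moments that enter the equation for $m_1$ have a semiclassical structure, which makes them small initially. The third moment contributes $m_3/(N\hbar)^2$ to $m_1$, and this is $N^{1/6}$ if $m_3$ has its natural size.

For quasi-free states, Wick's theorem shows that $m_3$ is initially smaller. For the canonical state, we use the idea of \cite{L}. Lee expanded a state with exactly $N$ bosons around the corresponding coherent state. He found that the odd terms are smaller than the even ones by a factor $N^{-1/2}$, and that only the odd terms contribute to the critical expectation under a parity preserving evolution. Lemma \ref{odd estimate} is a fermionic version of his estimate (Lemma 7.2 of \cite{L}). It shows that in the canonical state, as in the quasi-free state, all odd moments gain a factor $N^{-1/2}$. The linear part of the equations of motion does not mix odd and even moments. Hence enough of this gain survives to give $m_3 \leq CN^{4/3}$, which is exactly the bound we need.

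It remains to bound $m_4$. The hierarchy does not close by itself, because the trivial estimate $m_{k+1} \lesssim N m_k$ leads to a growth rate $\hbar^{-1}$. We therefore compare the dynamics with a truncated one, a device that also appears in \cite{RS, BJPSS}. Our truncation acts on the density fluctuations, and it needs neither a Bogoliubov transformation nor a quasi-free initial state. Closed equations for the observables $d\Gamma(A)$ were used by Golse and Paul \cite{GP}, and hierarchies of correlations were used to obtain sharp mean-field rates in \cite{PPS, Du}.

In Section \ref{sec:red}, we remove the exchange term and state Proposition \ref{main prop}. The fluctuation dynamics is introduced in Section \ref{sec:fock}. The upper bounds are proved in Section \ref{sec:main}, using lemmas whose proofs occupy Sections \ref{sec:comp}--\ref{sec:init}. Theorem \ref{thm lower} is proved in Section \ref{sec:lower}.

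\begin{rem}
We write
\[
M := N\hbar = N^{2/3}, \qquad v := \omega(1-\omega), \qquad \wt{p} := 1 + |p|.
\]
Note that $N^2 = M^3$, $\sqrt N \leq M$, and $\sigma \hbar \leq M$. The trace norm and the Hilbert--Schmidt norm are $\| \cdot \|_1$ and $\| \cdot \|_2$, while $\| \cdot \|$ is the operator norm or the norm of a vector. All times lie in $[0,T]$. Constants $C$ and $c$ may depend on $V$, $\kappa$, and $T$, but not on $N$.
\end{rem}

\section{Removal of the Exchange Term} \label{sec:red}

Let $\omega_t$ solve the Hartree equation
\begin{equation} \label{Hartree}
i\hbar \partial_t \omega_t = [ -\hbar^2 \Delta + V * \rho_t, \, \omega_t ], \qquad \omega_0 = \omega,
\end{equation}
with $\rho_t(x) = N^{-1} \omega_t(x;x)$. Since $\widehat V \in L^1$, the usual fixed point argument gives unique global mild solutions of \eqref{HF} and \eqref{Hartree} in the trace class. We have $\omega_t = u_t \omega u_t^*$, where $u_t$ is the unitary propagator with $i\hbar \partial_t u_t = (-\hbar^2 \Delta + V * \rho_t) u_t$ and $u_0 = 1$.

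For $\alpha = (p, \pm)$, let $w_{(p,+)}(x) = \cos (p \cdot x)$, $w_{(p,-)}(x) = \sin (p \cdot x)$, and $\wt{\alpha} = \wt{p}$. Let $\nu$ be the signed measure that equals $\widehat V(p) dp$ on each of the two copies of $\bR^3$. Then
\begin{equation} \label{V decomposition}
V(x-y) = \int \nu(d\alpha) \, w_\alpha(x) w_\alpha(y), \qquad \int |\nu|(d\alpha) \wt{\alpha}^2 < \infty.
\end{equation}
The operators $w_\alpha(t) := u_t^* w_\alpha u_t$ are self-adjoint, with norm at most one. The following lemma is proved in Section \ref{sec:dyn}.

\begin{lem} \label{commutators}
Under the assumptions of Theorem \ref{thm mixed} (a),
\begin{align}
\| [w_\alpha(t), \omega] \|_1 = \| [w_\alpha, \omega_t] \|_1 &\leq CM \wt{\alpha}, \label{comm 1} \\
\| [w_\alpha(t), w_\beta(s)] \| &\leq C\hbar \wt{\alpha} \wt{\beta}. \label{comm 2}
\end{align}
Under the assumptions of Theorem \ref{thm mixed} (b), we also have
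\begin{equation} \label{comm 3}
\sigma \big\| [w_\alpha(t), [w_\beta(s), \omega]] \big\|_1 \leq CM^2 \wt{\alpha} \wt{\beta}^2.
\end{equation}
\end{lem}

As observed in \cite{BPS} for projections, \eqref{comm 1} allows us to drop the exchange term.

\begin{lem} \label{exchange}
Under the assumptions of Theorem \ref{thm mixed} (a), $\| \omega^{\HF}_t - \omega_t \|_1 \leq C$.
\end{lem}

\begin{proof}
Let $\delta_t = \omega^{\HF}_t - \omega_t$, and let $h_t$ be the one-particle Hamiltonian in \eqref{HF}. By \eqref{V decomposition},
\[
i\hbar \partial_t \delta_t = [h_t, \delta_t] + \frac1N \int \nu(d\alpha) \Big( \Tr (w_\alpha \delta_t) \, [w_\alpha, \omega_t] - [w_\alpha \omega^{\HF}_t w_\alpha, \omega_t] \Big).
\]
The last commutator has trace norm at most $2 \| [w_\alpha, \omega_t] \|_1 + 2 \| \delta_t \|_1$. Duhamel's formula and \eqref{comm 1} give $\| \delta_t \|_1 \leq C \int_0^t ds \, (1 + \| \delta_s \|_1)$, and we apply Gronwall's lemma.
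\end{proof}

Theorem \ref{thm mixed} and the bound \eqref{main bound}, which is the case $\sigma = 0$, are thus reduced to the following proposition.

\begin{prop} \label{main prop}
Under the assumptions of Theorem \ref{thm mixed} (a), we have $\| \gamma^{(1)}_{N,t} - \omega_t \|_1 \leq C(1 + \sigma/M)$. Under the assumptions of Theorem \ref{thm mixed} (b), we have $\| \gamma^{(1)}_{N,t} - \omega_t \|_1 \leq C$.
\end{prop}

\section{Fock Space Representation} \label{sec:fock}

Let $\N = d\Gamma(1)$ be the number operator, and let $\Gamma(u)$ act as $u^{\otimes m}$ on the $m$-particle sector. For a bounded operator $A$ on $L^2(\bR^3)$, we define
\begin{equation}
\phi(A) := d\Gamma(A) - \Tr A\omega.
\end{equation}
Since $[d\Gamma(B), d\Gamma(A)] = d\Gamma([B,A])$, we have
\begin{equation} \label{phi commutator}
[\phi(B), \phi(A)] = \Tr \big( \omega [B,A] \big) + \phi([B,A]).
\end{equation}

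By \eqref{V decomposition}, the interaction in $\h_N$ equals $\frac{1}{2N} \int \nu(d\alpha) \, d\Gamma(w_\alpha)^2 - \frac{V(0)}{2N} \N$. Moreover, $V * \rho_t = N^{-1} \int \nu(d\alpha) \Tr(w_\alpha \omega_t) w_\alpha$. Completing the square, we find
\[
\h_N = d\Gamma(-\hbar^2 \Delta + V * \rho_t) + \frac{1}{2N} \int \nu(d\alpha) \big( d\Gamma(w_\alpha) - \Tr w_\alpha \omega_t \big)^2 - \frac{V(0)}{2N} \N - e(t)
\]
with a real number $e(t)$. Hence $\Gamma(u_t)^* e^{-it\h_N/\hbar}$ agrees, up to a phase in each sector, with the unitary evolution $\U(t)$ defined by
\begin{equation} \label{U}
i \partial_t \U(t) = \cL(t) \U(t), \qquad \U(0) = 1, \qquad \cL(t) := \frac{1}{2M} \int \nu(d\alpha) \, \phi(w_\alpha(t))^2.
\end{equation}

For an initial state $\Xi$, we write $\langle X \rangle_t = \Tr \big( X \, \U(t) \Xi \U(t)^* \big)$ and
\begin{equation}
m_k(t) := \sup \big\{ |\langle \phi(A_1) \cdots \phi(A_k) \rangle_t| : \| A_1 \|, \dots, \| A_k \| \leq 1 \big\}.
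\end{equation}
Since $\langle \phi(A) \rangle_t = \Tr A u_t^* (\gamma^{(1)}_{N,t} - \omega_t) u_t$, duality gives
\begin{equation} \label{m1}
m_1(t) = \| \gamma^{(1)}_{N,t} - \omega_t \|_1.
\end{equation}
The operators $\phi(A)$ and $\cL(t)$ commute with $\N$ and are bounded by polynomials in $\N$, and all moments of $\N$ are finite in the states we consider. Thus $m_k$ is bounded on $[0,T]$ for each $N$, and the computations below are justified sector by sector.

From \eqref{phi commutator}, we obtain the basic identity
\begin{equation} \label{Heisenberg}
i[\cL(t), \phi(A)] = \phi(\Lambda_t A) + \frac{i}{2M} \int \nu(d\alpha) \big\{ \phi([w_\alpha(t), A]), \, \phi(w_\alpha(t)) \big\},
\end{equation}
where $\{ \cdot, \cdot \}$ is the anticommutator and
\begin{equation} \label{Lambda}
\Lambda_t A := \frac{i}{M} \int \nu(d\alpha) \Tr \big( \omega [w_\alpha(t), A] \big) \, w_\alpha(t).
\end{equation}
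By cyclicity of the trace,
\begin{equation} \label{cyclic}
\big| \Tr \omega [B,A] \big| \leq \min \big\{ \| [B, \omega] \|_1 \| A \|, \; \| [A, \omega] \|_1 \| B \| \big\}.
\end{equation}
In particular, \eqref{comm 1} implies $\| \Lambda_t A \| \leq C \| A \|$. The first term in \eqref{Heisenberg} preserves the number of factors $\phi$. The second term changes the parity of this number, and it carries the small factor $M^{-1}$.

\section{Proof of Main Results} \label{sec:main}

We need two lemmas. The first one, proved in Section \ref{sec:init}, contains the gain for the odd moments at time zero.

\begin{lem} \label{initial moments}
Let $\Xi = \Xi^{gc}$ or $\Xi = \Xi^c$. For every $k \geq 1$,
\begin{equation} \label{floor}
m_k(0) \leq C_k N^{\lfloor k/2 \rfloor}.
\end{equation}
Moreover, there is a number $r$ with $|r| \leq C/(1+\sigma)$ such that, for all bounded $A$ and $B$,
\begin{equation} \label{covariance}
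\big| \langle \phi(A) \phi(B) \rangle_0 - \Tr A(1-\omega)B\omega - r \Tr(Av) \Tr(Bv) \big| \leq C \sqrt N \| A \| \| B \|.
\end{equation}
\end{lem}

The second one, proved in Section \ref{sec:comp}, is the a priori estimate.

\begin{lem} \label{a priori}
Assume \eqref{comm 1}. Let $\Xi$ be any state such that $m_k(0) \leq C_k N^{k/2}$ for all $k$. Then $m_4(t) \leq CN^2$, where $C$ depends also on finitely many of the $C_k$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{main prop}]
In the first three steps, $\Xi$ is any state as in Lemma \ref{a priori}.

\emph{Step 1: Third moments.} Applying \eqref{Heisenberg} to each factor of a product, we find
\[
m_3(t) \leq m_3(0) + C \int_0^t ds \, \Big( m_3(s) + \frac{m_4(s)}{M} \Big).
\]
Since $m_4 \leq CN^2 = CM^3$, Gronwall's lemma gives
\begin{equation} \label{third}
\frac{m_3(t)}{M} \leq CR, \qquad R := M + \frac{m_3(0)}{M}.
\end{equation}

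\emph{Step 2: Second moments.} Let $G_t(A,B) := \frac12 \langle \{ \phi(A), \phi(B) \} \rangle_t$. By \eqref{Heisenberg} and \eqref{third},
\begin{equation} \label{G equation}
\Big| G_t(A,B) - G_0(A,B) - \int_0^t ds \, \big( G_s(\Lambda_s A, B) + G_s(A, \Lambda_s B) \big) \Big| \leq CR \| A \| \| B \|.
\end{equation}
Define
\[
y_A(t) := \sup_{\beta} \sup_{0 \leq \tau \leq T} \frac{|G_t(A, w_\beta(\tau))|}{\wt{\beta}}, \qquad y(t) := \sup_{\| A \| \leq 1} y_A(t).
\]
Let $B = w_\beta(\tau)$. Then $|G_s(\Lambda_s A, B)| \leq \wt{\beta} \| \Lambda_s A \| y(s)$. By \eqref{cyclic} and \eqref{comm 1}, we have $|\Tr \omega [w_\alpha(s), B]| \leq CM \wt{\beta}$, so \eqref{Lambda} yields
\[
|G_s(A, \Lambda_s B)| \leq C \wt{\beta} \int |\nu|(d\alpha) \, |G_s(A, w_\alpha(s))| \leq C \wt{\beta} y_A(s).
\]
Inserting these bounds into \eqref{G equation}, we get
\begin{equation} \label{y_A}
y_A(t) \leq y_A(0) + CR \| A \| + C \int_0^t ds \, \big( y_A(s) + \| \Lambda_s A \| y(s) \big).
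\end{equation}
Taking the supremum over $\| A \| \leq 1$ and applying Gronwall's lemma, we obtain
\begin{equation} \label{y}
y(t) \leq C (y(0) + R).
\end{equation}

\emph{Step 3: First moments.} By \eqref{Heisenberg},
\[
\frac{d}{dt} \langle \phi(A) \rangle_t = \langle \phi(\Lambda_t A) \rangle_t + \frac{i}{M} \int \nu(d\alpha) \, G_t \big( [w_\alpha(t), A], w_\alpha(t) \big).
\]
Another application of Gronwall's lemma gives
\begin{equation} \label{first}
m_1(t) \leq C m_1(0) + \frac{C}{M} \sup_{\| A \| \leq 1} \sup_{0 \leq s \leq T} \int |\nu|(d\alpha) \wt{\alpha} \, y_{[w_\alpha(s), A]}(s).
\end{equation}
Together with \eqref{y}, this shows that
\begin{equation} \label{general bound}
m_1(t) \leq C \Big( 1 + m_1(0) + \frac{y(0)}{M} + \frac{m_3(0)}{M^2} \Big).
\end{equation}

\emph{Step 4: Proof of the first claim.} Now let $\Xi = \Xi^{gc}$ or $\Xi^c$. By \eqref{floor}, we have $m_1(0) \leq C$ and $m_3(0) \leq CN \leq CM^2$, hence $R \leq CM$. Note that
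\[
(1-\omega) B \omega = vB + (1-\omega)[B, \omega], \qquad \omega B (1-\omega) = vB - \omega [B, \omega].
\]
For $B = w_\beta(\tau)$, it therefore follows from \eqref{covariance} and \eqref{comm 1} that
\begin{equation} \label{G_0}
|G_0(A,B)| \leq |\Tr AvB| + C |\Tr Av| + CM \wt{\beta} \| A \|.
\end{equation}
Since $\| v \|_1 = \sigma$, we get $y(0) \leq C(\sigma + M)$. The first claim follows from \eqref{general bound} and \eqref{m1}.

\emph{Step 5: Proof of the second claim.} Fix $\alpha$, a time $s'$, and $A$ with $\| A \| \leq 1$. Let $A' = [w_\alpha(s'), A]$, so that $\| A' \| \leq 2$. For $B = w_\beta(\tau)$, we obtain from \eqref{comm 1}, \eqref{comm 2}, and $\sigma\hbar \leq M$ that
\begin{align*}
|\Tr A'v| &\leq \| [v, w_\alpha(s')] \|_1 \leq CM \wt{\alpha}, \\
|\Tr A'vB| &\leq \| [v, w_\alpha(s')] \|_1 + \sigma \| [B, w_\alpha(s')] \| \leq CM \wt{\alpha} \wt{\beta}.
\end{align*}
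Thus $y_{A'}(0) \leq CM \wt{\alpha}$ by \eqref{G_0}. Next, since
\[
\Tr \big( \omega [w_\beta(s), A'] \big) = \Tr \big( A \, [w_\alpha(s'), [w_\beta(s), \omega]] \big),
\]
the estimate \eqref{comm 3} implies $\sigma \| \Lambda_s A' \| \leq CM \wt{\alpha}$. We also know that $\| \Lambda_s A' \| \leq C$ and, by \eqref{y}, that $y(s) \leq C(\sigma + M)$. Hence
\[
\| \Lambda_s A' \| \, y(s) \leq CM \wt{\alpha}.
\]
Now \eqref{y_A} and Gronwall's lemma give $y_{A'}(t) \leq CM \wt{\alpha}$ for all $t$, and in particular for $t = s'$. By \eqref{first} and \eqref{V decomposition}, we conclude that $m_1(t) \leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pure}]
It remains to prove \eqref{k bound}. Let $P = \omega^{\HF}_t$. Choose an orthonormal basis $(g_i)$ whose first $N$ elements span the range of $P$. With the usual creation and annihilation operators, put $c_i = a^*(g_i)$ for $i \leq N$ and $c_i = a(g_i)$ for $i > N$. The operator $\N_P = \sum_i c_i^* c_i$ counts the particles and holes relative to $P$. It is proved in Section 3 of \cite{BPS} that, under \eqref{V2} and \eqref{sc1},
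\begin{equation} \label{BPS moments}
\langle \psi_{N,t}, \N_P^j \psi_{N,t} \rangle \leq C_j \qquad \text{for every integer } j \geq 0.
\end{equation}

Let $Z_j$ be the $j$-particle operator whose matrix elements are the expectations in $\psi_{N,t}$ of the products $a^*(g_{l_1}) \cdots a^*(g_{l_j}) a(g_{i_j}) \cdots a(g_{i_1})$, normally ordered with respect to the $c_i$. In particular, $Z_1 = \gamma^{(1)}_{N,t} - P$. Wick's theorem gives
\[
\gamma^{(k)}_{N,t} - \omega^{\HF,(k)}_t = \sum_{j=1}^k \binom{k}{j}^2 (k-j)! \; \cA \big( Z_j \otimes P^{\otimes (k-j)} \big) \cA,
\]
where $\cA$ is the projection onto antisymmetric functions. Up to a sign, each matrix element of $Z_j$ is of the form $\langle c \cdots c \, \psi_{N,t}, c \cdots c \, \psi_{N,t} \rangle$, with $2j$ operators $c_i$ in total. The Schwarz inequality and \eqref{BPS moments} thus give $\| Z_j \|_2 \leq C_j$. Hence $\| Z_j P^{\otimes j} \|_1 \leq C_j N^{j/2}$.

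Let $\Pi = P^{\otimes k}$, which commutes with $\cA$. Using \eqref{main bound} for the term $j = 1$, we find
\[
\big\| \big( \gamma^{(k)}_{N,t} - \omega^{\HF,(k)}_t \big) \Pi \big\|_1 \leq C_k N^{k-1} + C_k \sum_{j=2}^k N^{k-j/2} \leq C_k N^{k-1}.
\]
The same bound holds with $\Pi$ on the left. The remaining block is the positive operator $(1-\Pi) \gamma^{(k)}_{N,t} (1-\Pi)$. Its trace is at most $k N^{k-1} \Tr (1-P) \gamma^{(1)}_{N,t} \leq C_k N^{k-1}$.
\end{proof}

\section{Comparison of Dynamics} \label{sec:comp}

In this section, we prove Lemma \ref{a priori}. Fix a real $g \in C_c^\infty(\bR)$ with $g(x) = x^2/2$ for $|x| \leq 1$. Let $\wU(t)$, with $\wU(0) = 1$, be the unitary evolution generated by the bounded self-adjoint operator
\begin{equation}
\wL(t) := M \int \nu(d\alpha) \, g \big( \phi(w_\alpha(t)) / M \big).
\end{equation}

We call an operator of the form $X = \phi(A) + b$, with $b \in \mathbb{C}$, a \emph{field}, and we define its size by
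\[
|X| := \sqrt N \| A \| + |b|.
\]
For a Hilbert--Schmidt operator $\xi$ on $\F$, let
\begin{equation}
q_k(\xi) := \sup \big\{ \| X_1 \cdots X_k \xi \|_2 : X_1, \dots, X_k \text{ are fields with } |X_j| \leq 1 \big\}.
\end{equation}
From now on $\xi = \Xi^{1/2}$. The assumption of Lemma \ref{a priori} implies that $q_k(\xi) \leq C_k$ for all $k$.

\begin{lem} \label{truncated}
For every $k$, we have $q_k(\wU(t) \xi) \leq C_k$.
\end{lem}

\begin{proof}
Let $w = w_\alpha(t)$ and $X = \phi(A) + b$. For $\tau \in \bR$, set
\[
E_\tau = e^{i\tau \phi(w)/M}, \qquad A_\tau = e^{i\tau w/M} A e^{-i\tau w/M}.
\]
Since $E_\tau$ equals $\Gamma(e^{i\tau w/M})$ up to a phase,
\begin{equation} \label{conjugation}
E_\tau X E_\tau^* = \phi(A_\tau) + b + \Tr \omega (A_\tau - A).
\end{equation}
By Taylor's formula,
\[
\| A_\tau - A \| \leq \frac{2|\tau|}{M} \| A \|, \qquad \Big\| A_\tau - A - \frac{i\tau}{M} [w,A] \Big\| \leq \frac{2\tau^2}{M^2} \| A \|.
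\]
Since $\Tr \omega = N$ and $N/M \leq \sqrt N$, it follows that
\begin{equation} \label{conjugation bound}
|E_\tau X E_\tau^*| \leq (1 + 2|\tau|) |X|,
\end{equation}
and that
\begin{equation} \label{difference}
M (E_\tau X E_\tau^* - X) = i\tau \Tr (\omega [w,A]) + Y_\tau,
\end{equation}
where $Y_\tau$ is a field with $|Y_\tau| \leq 2(|\tau| + \tau^2) |X|$.

Write $g(x) = \int d\tau \, \widehat g(\tau) e^{i\tau x}$. Since $[E_\tau, X] = (E_\tau X E_\tau^* - X) E_\tau$, we obtain from \eqref{difference} that
\[
\big[ M g(\phi(w)/M), X \big] = \Tr (\omega [w,A]) \, g'(\phi(w)/M) + \int d\tau \, \widehat g(\tau) Y_\tau E_\tau.
\]
We have $g'(x) = x g_1(x)$ with $g_1 \in C_c^\infty(\bR)$. The right hand side thus equals $\int d\tau \, Y'_\tau E_\tau$, with the field
\[
Y'_\tau = \widehat{g_1}(\tau) \, \frac{\Tr (\omega [w,A])}{M} \, \phi(w) + \widehat g(\tau) Y_\tau.
\]
By \eqref{cyclic} and \eqref{comm 1}, $|Y'_\tau| \leq C_l \wt{\alpha} (1+|\tau|)^{-l} |X|$ for every $l$.

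Now let $|X_1|, \dots, |X_k| \leq 1$. We expand $[\wL(t), X_1 \cdots X_k]$ by the Leibniz rule and use the formula just derived. In each term, we move the unitary $E_\tau$ to the far left. By \eqref{conjugation bound}, what remains is a product of $k$ fields, and the product of their sizes grows by at most a factor $(1+2|\tau|)^k$. Integrating over $\tau$ and $\alpha$, we find
\[
\big\| [\wL(t), X_1 \cdots X_k] \, \wU(t) \xi \big\|_2 \leq C_k \, q_k(\wU(t) \xi).
\]
Differentiating $\wU(t)^* X_1 \cdots X_k \wU(t) \xi$, we therefore get
\[
q_k(\wU(t) \xi) \leq q_k(\xi) + C_k \int_0^t ds \, q_k(\wU(s) \xi).
\]
The left hand side is bounded on $[0,T]$, because $\wU(t)$ commutes with $\N$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{a priori}]
Let $\delta_t = \U(t) \xi - \wU(t) \xi$. We have $|x^2/2 - g(x)| \leq C x^{16}$ for all $x \in \bR$. By Duhamel's formula, the spectral theorem, and Lemma \ref{truncated},
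\begin{equation} \label{U difference}
\| \delta_t \|_2 \leq \int_0^t ds \, \big\| (\cL(s) - \wL(s)) \wU(s) \xi \big\|_2 \leq CM \Big( \frac{\sqrt N}{M} \Big)^{16} = C N^{-2}.
\end{equation}

Let $Y = X_1 X_2$ with $|X_1|, |X_2| \leq 1$. On the $m$-particle sector, a field of size at most one has norm at most $1 + (m+N)/\sqrt N$. Both evolutions commute with $\N = N + \phi(1)$, so
\[
\| Y^* Y \delta_t \|_2 \leq 2 \Big\| \Big( 1 + \frac{\N + N}{\sqrt N} \Big)^4 \xi \Big\|_2 \leq CN^2.
\]
Combining this with \eqref{U difference}, we get $\| Y \delta_t \|_2^2 \leq \| \delta_t \|_2 \| Y^* Y \delta_t \|_2 \leq C$. Hence $q_2(\U(t) \xi) \leq C$ by Lemma \ref{truncated}. The Schwarz inequality now gives $m_4(t) \leq N^2 q_2(\U(t) \xi)^2 \leq CN^2$.
\end{proof}

\section{Properties of Hartree Dynamics} \label{sec:dyn}

In this section, we prove Lemma \ref{commutators}. The argument is a finite difference version of the propagation of \eqref{sc1} in \cite{BPS}.

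For $\zeta = (p, p') \in \bR^6$, let $W_\zeta = \exp (ip \cdot x + \hbar p' \cdot \nabla)$, and define
\[
T_\zeta B = W_\zeta B W_\zeta^*, \qquad D_\zeta B = T_\zeta B - B = [W_\zeta, B] W_\zeta^*.
\]
By the Weyl relations, $T_\zeta W_\eta = e^{i\theta} W_\eta$ with $|\theta| \leq \hbar |\zeta| |\eta|$, and the maps $T_\zeta$ commute with each other. Let $\| \cdot \|_*$ denote either the trace norm or the operator norm, and set
\[
L_*(B) := \sup_\zeta \frac{\| D_\zeta B \|_*}{\wt{\zeta}}, \qquad L^{(2)}(B) := \sup_{\zeta, \eta} \frac{\| D_\zeta D_\eta B \|_1}{\wt{\zeta} \wt{\eta}}.
\]
We write $L_1$ and $L_\infty$ for the two versions of $L_*$. Note that $\| [w_\alpha, B] \|_* \leq \wt{\alpha} L_*(B)$. Integrating the derivatives of $\zeta \mapsto T_\zeta \omega$, we see that \eqref{sc1} implies $L_1(\omega) \leq CM$ and that \eqref{sc2} implies $\sigma L^{(2)}(\omega) \leq CM^2$.

\begin{lem} \label{transport}
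Let $B_t = u_t B u_t^*$. Then $L_*(B_t) \leq C L_*(B_s)$ for all $s, t \in [0,T]$. If $\int dp \, \wt{p}^3 |\widehat V(p)| < \infty$, then also
\begin{equation} \label{second order}
L^{(2)}(\omega_t) \leq C \big( L^{(2)}(\omega) + \hbar M \big).
\end{equation}
\end{lem}

\begin{proof}
Conjugation with the free evolution $e^{it\hbar\Delta}$ acts on $W_\zeta$ by a linear change of $\zeta$, which is bounded on $[0,T]$ together with its inverse. It changes $L_*$ and $L^{(2)}$ by bounded factors only, so we may work in the interaction picture of the free evolution. There,
\[
i\hbar \partial_t B_t = [K_t, B_t], \qquad K_t = \int dp \, \widehat V(p) k_t(p) W_{\zeta(p,t)},
\]
where $K_t$ is self-adjoint, $|k_t(p)| \leq 1$, and $|\zeta(p,t)| \leq C|p|$.

Applying $D_\zeta$, we get
\[
i\hbar \partial_t D_\zeta B_t = [T_\zeta K_t, D_\zeta B_t] + [D_\zeta K_t, B_t].
\]
The first term generates a unitary conjugation, which preserves $\| \cdot \|_*$. The second term satisfies
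\[
\| [D_\zeta K_t, B_t] \|_* \leq C\hbar |\zeta| \int dp \, |\widehat V(p)| \, |p| \wt{p} L_*(B_t) \leq C\hbar |\zeta| L_*(B_t).
\]
The first claim follows from Duhamel's formula and Gronwall's lemma. In particular, $L_1(\omega_t) \leq CM$.

For $B = \omega$, we take a second difference:
\begin{equation*} \begin{split}
i\hbar \partial_t D_\zeta D_\eta B_t &= [T_\zeta T_\eta K_t, D_\zeta D_\eta B_t] + [D_\zeta T_\eta K_t, D_\eta B_t] \\
&\quad + [T_\zeta D_\eta K_t, D_\zeta B_t] + [D_\zeta D_\eta K_t, B_t].
\end{split} \end{equation*}
As above, the second and third terms have trace norm at most $C\hbar \wt{\zeta} \wt{\eta} L^{(2)}(B_t)$. The trace norm of the last term is at most
\[
C\hbar^2 |\zeta| |\eta| \int dp \, |\widehat V(p)| \, |p|^2 \wt{p} L_1(B_t) \leq C\hbar^2 M |\zeta| |\eta|.
\]
Dividing by $\hbar$ and applying Gronwall's lemma, we obtain \eqref{second order}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{commutators}]
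By Lemma \ref{transport}, for any operator $B$,
\begin{equation} \label{two times}
\| [w_\alpha(t), u_s^* B u_s] \|_* = \| [w_\alpha, u_t u_s^* B u_s u_t^*] \|_* \leq C \wt{\alpha} L_*(B).
\end{equation}
Taking $s = 0$ and $B = \omega$ gives \eqref{comm 1}. Taking $B = w_\beta$, for which $L_\infty(w_\beta) \leq \hbar \wt{\beta}$, gives \eqref{comm 2}.

For \eqref{comm 3}, we take $B = [w_\beta, \omega_s]$. Since $[W_\eta, \omega_s] = (D_\eta \omega_s) W_\eta$, we have
\[
D_\zeta [W_\eta, \omega_s] = (D_\zeta D_\eta \omega_s) \, T_\zeta W_\eta + (D_\eta \omega_s) \, D_\zeta W_\eta.
\]
By \eqref{second order}, this implies $L_1([w_\beta, \omega_s]) \leq C \wt{\beta}^2 (L^{(2)}(\omega) + \hbar M)$. We multiply by $\sigma$ and use $\sigma L^{(2)}(\omega) \leq CM^2$ and $\sigma\hbar \leq M$.
\end{proof}

\section{Properties of the Initial States} \label{sec:init}

In this section, we prove Lemma \ref{initial moments}. We first recall Wick's theorem in the form we need. Let $0 \leq \omega' \leq 1$ be of trace class, and let $\langle \cdot \rangle^{\omega'}$ denote the gauge invariant quasi-free state with one-particle density $\omega'$. Then
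\begin{equation} \label{Wick}
\langle \phi(A_1) \cdots \phi(A_k) \rangle^{\omega'} = \sum_{\pi} \prod_{S \in \pi} C_S(\omega'),
\end{equation}
where $\pi$ runs over the partitions of $\{ 1, \dots, k \}$. For blocks of size one and two,
\begin{equation} \label{cumulants}
C_{\{j\}}(\omega') = \Tr A_j (\omega' - \omega), \qquad C_{\{j<l\}}(\omega') = \Tr A_j (1-\omega') A_l \omega'.
\end{equation}
For any block with $|S| = b \geq 2$, $C_S(\omega')$ is a signed sum of $(b-1)!$ traces
\begin{equation} \label{loops}
\Tr A_{j_1} R_1 \cdots A_{j_b} R_b,
\end{equation}
in which every $R_l$ is $\omega'$ or $1 - \omega'$, and both possibilities occur.

The next lemma passes from the grand canonical to the canonical ensemble. It is the counterpart of Lemma 7.2 of \cite{L}, where the particle number is Poisson distributed and the coefficients are values of Laguerre polynomials. Related expansions are known in the theory of rejective sampling \cite{H, BLR}. We put $v_i = \lambda_i (1 - \lambda_i)$, so that $\sum_i v_i = \sigma$.

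\begin{lem} \label{odd estimate}
For every set $I$ of $j$ indices,
\begin{equation} \label{r_I}
\bE_N \prod_{i \in I} (n_i - \lambda_i) = r_I \prod_{i \in I} v_i, \qquad \text{where} \quad |r_I| \leq C_j (1+\sigma)^{-\lceil j/2 \rceil}.
\end{equation}
Moreover, there is a number $r$ with $|r| \leq C(1+\sigma)^{-1}$ such that $|r_I - r| \leq C(1+\sigma)^{-3/2}$ whenever $|I| = 2$.
\end{lem}

\begin{proof}
Let $p_N$ be the probability that $\sum_i n_i = N$. By a theorem of Darroch \cite{D}, if a finite sum of independent Bernoulli variables has an integer mean, then the mean is a most probable value. This extends to our sum: replace the tail by a single Bernoulli variable with the same mean and pass to the limit. Since the variance of the sum is $\sigma$, Chebyshev's inequality gives $p_N \geq c(1+\sigma)^{-1/2}$. Hence
\begin{equation} \label{Gaussian integral}
\frac{1}{p_N} \int_{-\pi}^{\pi} d\theta \, |\theta|^m e^{-c\sigma\theta^2} \leq C_m (1+\sigma)^{-m/2}.
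\end{equation}

Let $\chi_l(\theta) = \bE e^{i\theta(n_l - \lambda_l)}$ and $\chi^I = \prod_{l \notin I} \chi_l$. A direct computation shows that
\[
\bE \, (n_l - \lambda_l) e^{i\theta(n_l - \lambda_l)} = v_l \, e^{-i\theta\lambda_l} (e^{i\theta} - 1).
\]
By Fourier inversion, the identity in \eqref{r_I} holds with
\begin{equation} \label{r_I formula}
r_I = \frac{1}{2\pi p_N} \int_{-\pi}^{\pi} d\theta \, \chi^I(\theta) \prod_{l \in I} e^{-i\theta\lambda_l} (e^{i\theta} - 1).
\end{equation}
Since $|\chi_l(\theta)|^2 = 1 - 2v_l(1 - \cos\theta)$, we have $|\chi^I(\theta)| \leq C_j e^{-c\sigma\theta^2}$. The product in \eqref{r_I formula} equals $(i\theta)^j + O(|\theta|^{j+1})$. Thus, by \eqref{Gaussian integral},
\begin{equation} \label{r_I leading}
r_I = \frac{1}{2\pi p_N} \int_{-\pi}^{\pi} d\theta \, (i\theta)^j \chi^I(\theta) + O \big( (1+\sigma)^{-(j+1)/2} \big).
\end{equation}
For even $j$, the bound in \eqref{r_I} follows at once.

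For odd $j$, only the odd part of $\chi^I$ contributes to the integral in \eqref{r_I leading}. Since $n_l - \lambda_l$ is centered,
\[
|\chi_l(\theta) - \chi_l(-\theta)| = 2 \big| \bE \sin (\theta(n_l - \lambda_l)) \big| \leq v_l |\theta|^3.
\]
Replacing the factors one at a time, we get $|\chi^I(\theta) - \chi^I(-\theta)| \leq C_j \sigma |\theta|^3 e^{-c\sigma\theta^2}$. By \eqref{Gaussian integral}, the first term in \eqref{r_I leading} is therefore at most $C_j \sigma (1+\sigma)^{-(j+3)/2}$. This proves \eqref{r_I} for odd $j$.

Finally, let $r = -(2\pi p_N)^{-1} \int_{-\pi}^{\pi} d\theta \, \theta^2 \chi^{\emptyset}(\theta)$. For $|I| = 2$ we have $|\chi^{\emptyset} - \chi^I| \leq C\theta^2 |\chi^I|$, so the last claim follows from \eqref{r_I leading} and \eqref{Gaussian integral}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{initial moments}]
Let $X = \phi(A_1) \cdots \phi(A_k)$ with $\| A_l \| \leq 1$. For $\Xi^{gc}$, we use \eqref{Wick} with $\omega' = \omega$. Blocks of size one vanish, and every other block is bounded by $C_k N$. This gives \eqref{floor}, and \eqref{covariance} holds with $r = 0$.

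For $\Xi^c$, we take $\omega' = \omega + \sum_i \eta_i |f_i \rangle \langle f_i|$ with $\eta \in \ell^1$ and $-\lambda_i \leq \eta_i \leq 1 - \lambda_i$. The right hand side of \eqref{Wick} is then a polynomial of degree at most $k$ in $\eta$, with bounded coefficients. By \eqref{ensembles}, the left hand side is affine in each $\eta_i$, so no variable appears twice in a monomial. Thus
\begin{equation} \label{multilinear}
\langle X \rangle^{\omega'} = \sum_{|I| \leq k} d_I \prod_{i \in I} \eta_i.
\end{equation}

We claim that
\begin{equation} \label{d_I}
|d_I| \leq C_k N^{\lfloor (k-j)/2 \rfloor} \qquad \text{for } |I| = j.
\end{equation}
Indeed, $d_I$ is a sum of a bounded number of products of traces. A trace containing one of the projections $|f_i \rangle \langle f_i|$ is bounded by one, and the blocks of these traces have total size at least $j$. Each remaining block must have size at least two, and its trace is bounded by $N$. This proves \eqref{d_I}.

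For $\eta_i = n_i - \lambda_i$, the left hand side of \eqref{multilinear} is $\langle \Phi_n, X \Phi_n \rangle$. Applying $\bE_N$, we obtain
\begin{equation} \label{canonical expansion}
\Tr X \Xi^c = \sum_{|I| \leq k} d_I \, r_I \prod_{i \in I} v_i.
\end{equation}
By \eqref{d_I} and Lemma \ref{odd estimate}, the terms with $|I| = j$ contribute at most
\[
C_k N^{\lfloor (k-j)/2 \rfloor} \sigma^j (1+\sigma)^{-\lceil j/2 \rceil} \leq C_k N^{\lfloor (k-j)/2 \rfloor + \lfloor j/2 \rfloor} \leq C_k N^{\lfloor k/2 \rfloor}.
\]
This proves \eqref{floor}.

Now let $X = \phi(A) \phi(B)$ with $\| A \|, \| B \| \leq 1$. In \eqref{canonical expansion}, the term $I = \emptyset$ is $\Tr A(1-\omega)B\omega$, and the terms with $|I| = 1$ contribute $O(1)$. Writing $A_{il} = \langle f_i, A f_l \rangle$, we see from \eqref{cumulants} that the terms with $|I| = 2$ give
\[
\sum_{i \neq l} (A_{ii} B_{ll} - A_{il} B_{li}) \, r_{\{i,l\}} v_i v_l.
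\]
Replacing $r_{\{i,l\}}$ by $r$ produces an error of at most $C\sigma^2 (1+\sigma)^{-3/2} \leq C\sqrt N$. We may then include the terms $i = l$, which vanish. The first part of the sum becomes $r \Tr(Av) \Tr(Bv)$. Since $\sum_l |A_{il} B_{li}| \leq 1$, the second part is bounded by $|r| \sigma \leq C$. This proves \eqref{covariance}.
\end{proof}

\begin{proof}[Proof of Remark \ref{extra particles}]
The marginal density is an average over the sectors of $\F$. By Lemma \ref{exchange}, it thus suffices to show that $m_1(t) \leq C(1 + \ell^2)$ when $\psi$ has exactly $N + \ell$ particles and $d\Gamma(\omega) \psi = N\psi$. If $\ell > \sqrt N$, this follows from $m_1(t) \leq 2N + \ell$.

Let $\ell \leq \sqrt N$ and $Q = 1 - \omega$. For $\| A \| \leq 1$, we decompose
\[
\phi(A) = d\Gamma(\omega A Q) + d\Gamma(Q A \omega) + \phi(\omega A \omega + QAQ).
\]
The three terms change the number of holes, $N - d\Gamma(\omega)$, by $-1$, $+1$, and $0$. On vectors with $N+\ell$ particles and $j$ holes, their norms are at most $\sqrt{Nj}$, $\sqrt{N(j+1)}$, and $\ell + 2j$. For the first term, this follows from the Schwarz inequality and the formula $d\Gamma(\omega A Q) = -\sum_{i \leq N} a(QA^* f_i) a^*(f_i)$, where $f_1, \dots, f_N$ span the range of $\omega$. The second bound follows by taking adjoints. The third term is a sum of one-particle operators acting on the $j$ holes and on the $\ell + j$ particles outside the range of $\omega$.

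Since $\psi$ has no holes, we get $m_k(0) \leq C_k N^{k/2}$ and $m_1(0) \leq \ell$. By parity, a product of three terms with non-zero expectation contains a term of the third kind. Hence $m_3(0) \leq CN(1+\ell)$. Finally, for $\| A \|, \| B \| \leq 1$,
\[
\langle \phi(A) \phi(B) \rangle_0 = \langle d\Gamma([\omega A Q, Q B \omega]) \rangle_0 + O(\ell^2) = \Tr AQB\omega + O(\ell^2),
\]
so that $y(0) \leq C(M + \ell^2)$ by \eqref{comm 1}. The claim follows from \eqref{general bound}.
\end{proof}

\section{Optimality of the Rate} \label{sec:lower}

In this section, we prove Theorem \ref{thm lower}, and we take $T = 1$. The interaction creates pairs of particle-hole excitations at first order in $t$, whereas a nearby Slater determinant contains such pairs only at second order.

Let $b_\alpha(s) = (1-\omega) w_\alpha(s) \omega$. By \eqref{comm 1},
\begin{equation} \label{b bound}
\| b_\alpha(s) \|_2^2 \leq \| b_\alpha(s) \|_1 \leq CM \wt{\alpha}.
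\end{equation}
We regard $b_\alpha(s)$ as a vector in the Hilbert space $\mathfrak{S}_2$ of Hilbert--Schmidt operators, and we define
\[
\Theta(s) := \frac1M \int \nu(d\alpha) \, b_\alpha(s) \otimes b_\alpha(s) \in \mathfrak{S}_2 \otimes \mathfrak{S}_2.
\]

\begin{lem} \label{Theta}
Under the assumptions of Theorem \ref{thm lower}, we have $\| \Theta(s) - \Theta(0) \| \leq C\sqrt s$ and $\| \Theta(0) \| \geq c$.
\end{lem}

\begin{proof}
Since $\| \nabla V * \rho_s \|_{L^\infty} \leq C$, we have $\| \hbar \partial_j u_s \omega \| \leq C$. From
\[
\partial_s w_\alpha(s) = -i\hbar \, u_s^* \big( 2 \nabla w_\alpha \cdot \nabla + \Delta w_\alpha \big) u_s,
\]
we then get $\| b_\alpha(s) - b_\alpha(0) \| \leq Cs \wt{\alpha}^2$. Together with \eqref{b bound}, this gives
\[
\| b_\alpha(s) - b_\alpha(0) \|_2^2 \leq CsM \wt{\alpha}^3.
\]
The first claim follows from \eqref{b bound} and \eqref{V decomposition}.

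The operators $w_\alpha$ commute, so the scalar products $\langle b_\alpha(0), b_\beta(0) \rangle$ are real. Hence the closed real span $\mathcal{R}$ of the $b_\alpha(0)$ is a real Hilbert space, and $\Theta(0)$ has the same norm when regarded as an element of the real tensor product $\mathcal{R} \otimes \mathcal{R}$.

Let $J_j = (1-\omega)(-i\hbar\partial_j)\omega$. By assumption, $\| J_j \|_2^2 \leq \| J_j \| \| J_j \|_1 \leq \kappa^2 M$. The real linear functional $F_j(b) = 2 \, \mathrm{Im} \langle b, J_j \rangle$ on $\mathcal{R}$ has norm at most $2\kappa \sqrt M$, and
\[
F_j(b_\alpha(0)) = -i \Tr \big( \omega [w_\alpha, -i\hbar\partial_j] \big) = M \int dx \, \rho_0(x) \partial_j w_\alpha(x).
\]
By \eqref{V decomposition},
\[
\sum_{j=1}^3 (F_j \otimes F_j)(\Theta(0)) = -M \iint dx dy \, \Delta V(x-y) \rho_0(x) \rho_0(y).
\]
Thus \eqref{nondegenerate} implies $\| \Theta(0) \| \geq (12\kappa^3)^{-1}$.
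\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
We apply \eqref{Wick} with $\omega' = \omega$. In each trace \eqref{loops}, some $A_j$ stands between $\omega$ and $1 - \omega$. If all $A_l$ have norm at most one, the trace is therefore bounded by $\max_j \| [A_j, \omega] \|_1$. With \eqref{comm 1}, this gives
\[
\| \phi(w_\alpha(s))^2 \psi_N \| \leq CM \wt{\alpha}, \qquad \| \phi(w_\beta(s'))^2 \phi(w_\alpha(s))^2 \psi_N \| \leq CM^2 \wt{\alpha}^2 \wt{\beta}^2.
\]
Hence $\| \cL(s) \psi_N \| \leq C$ and $\| \cL(s') \cL(s) \psi_N \| \leq C$. Using Duhamel's formula once and twice, we obtain
\begin{equation} \label{Duhamel}
\| \U(t) \psi_N - \psi_N \| \leq Ct, \qquad \Big\| \U(t) \psi_N - \psi_N + i \int_0^t ds \, \cL(s) \psi_N \Big\| \leq Ct^2.
\end{equation}

Let $\Pi_2$ be the spectral projection of $d\Gamma(1-\omega)$ for the eigenvalue $2$. Then $\Pi_2 \phi(w_\alpha(s))^2 \psi_N = d\Gamma(b_\alpha(s))^2 \psi_N$. For operators $b$ and $b'$ of the form $(1-\omega) A \omega$, we have
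\[
\big\langle e^{d\Gamma(b)} \psi_N, e^{d\Gamma(b')} \psi_N \big\rangle = \det (1 + b^* b').
\]
The terms of second order in both $b$ and $b'$ give
\[
\big\langle d\Gamma(b)^2 \psi_N, d\Gamma(b')^2 \psi_N \big\rangle = 2 \langle b, b' \rangle^2 - 2 \Tr \big( (b^* b')^2 \big).
\]
For $b = b_\alpha(s)$ and $b' = b_\beta(s')$, the last trace is bounded by $CM \wt{\alpha}$. Therefore
\[
\Big\| \Pi_2 \int_0^t ds \, \cL(s) \psi_N \Big\|^2 \geq \frac12 \Big\| \int_0^t ds \, \Theta(s) \Big\|^2 - \frac{Ct^2}{M}.
\]
By Lemma \ref{Theta} and \eqref{Duhamel}, there is $c_1 > 0$ such that, for $t \leq t_0$ and $N \geq N_0$,
\begin{equation} \label{two pairs}
\| \Pi_2 \U(t) \psi_N \| \geq c_1 t.
\end{equation}

Let $P$ be any orthogonal projection of rank $N$, and let $\Psi$ be the Slater determinant associated with $P' = u_t^* P u_t$. We choose its phase so that $\langle \Psi, \U(t) \psi_N \rangle \geq 0$. Since $d\Gamma(1-P') \geq 1 - |\Psi \rangle \langle \Psi|$ on the $N$-particle sector,
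\[
\| \gamma^{(1)}_{N,t} - P \|_1 \geq \Tr (1-P) \gamma^{(1)}_{N,t} \geq 1 - \langle \Psi, \U(t) \psi_N \rangle^2 \geq \frac12 \| \Psi - \U(t) \psi_N \|^2.
\]
It thus suffices to show that $\| \Psi - \U(t) \psi_N \| \geq c_1 t/2$.

Suppose that this fails for some $0 < t \leq t_0$. Then $\| \Pi_2 \Psi \| \geq c_1 t/2$ by \eqref{two pairs}, and $\| \Psi - \psi_N \| \leq Ct$ by \eqref{Duhamel}. In the state $\Psi$, the observable $d\Gamma(1-\omega)$ has the generating function $\prod_i (1 - \theta_i + z\theta_i)$, where the $\theta_i$ are the eigenvalues of $P'(1-\omega)P'$. Its constant term gives
\[
e^{-\sum_i \theta_i} \geq \prod_i (1 - \theta_i) = |\langle \psi_N, \Psi \rangle|^2 \geq 1 - Ct^2,
\]
so $\sum_i \theta_i \leq Ct^2$ if $t_0$ is small. The coefficient of $z^2$ then gives $\| \Pi_2 \Psi \| \leq \sum_i \theta_i \leq Ct^2$. After decreasing $t_0$, this contradicts $\| \Pi_2 \Psi \| \geq c_1 t/2$, and the theorem follows.
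\end{proof}

\end{document}
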